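\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ekvc}{E$k$-Vertex-Cover}

\begin{document}

\title{The Hardness of Hypergraph Vertex Cover\\ without a Multilayered PCP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \ekvc\ problem asks for the fewest vertices that meet all hyperedges of a
$k$-uniform hypergraph. Dinur, Guruswami, Khot and Regev introduced
multilayered PCPs to prove that, for all $k\ge3$ and $\eps>0$, it is NP-hard to
approximate within $k-1-\eps$. We give a short proof of this theorem, with the
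same gap, directly from the ordinary two-layer Raz verifier (Label Cover). The
layers become unnecessary once the Long-Codes on the two sides are given
different biases, one of them close to~$1$. The only fact about intersecting
families that we need is proved by a one-paragraph induction.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a $k$-uniform hypergraph, so that each hyperedge is a set of
exactly $k$ vertices. A set of vertices is a \emph{vertex cover} if it meets
every hyperedge, and is \emph{independent} if it contains no hyperedge. Thus
the covers are the complements of the independent sets. \ekvc\ is the problem
of finding a cover of least size. The vertices of a maximal matching give a
factor $k$ approximation, and semidefinite programming improves this to
$k-o(1)$~\cite{Halperin}.

Dinur, Guruswami, Khot and Regev~\cite{DGKR} proved that for $k\ge3$ every
constant factor below $k-1$ is NP-hard. Starting from the Raz verifier, they
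build a PCP with many layers, prove that it is sound and `weakly dense', and
compose it with the biased Long-Code. Their analysis rests on a bound for
intersecting families, obtained from shifting, a structural lemma on shifted
families~\cite{Frankl}, and the Chernoff bound.

In this paper we prove the same theorem with no multilayered PCP, no density or
regularity property of the constraint graph, and no shifting. The hardness of
the Raz verifier, which is also the starting point of~\cite{DGKR}, is the only
result that the proof quotes.

\subsection*{Previous Hardness Results}

Trevisan~\cite{Trevisan} showed hardness within $\Omega(k^{1/19})$, and
Holmerin~\cite{Holmerin} within $\Omega(k^{1-\eps})$. Goldreich~\cite{Goldreich}
obtained $2-\eps$ for large constant $k$ by a simple reduction in the style
of~\cite{FGLSS}. Dinur, Guruswami and Khot~\cite{DGK} reached $k-3-\eps$, using
ideas from the work of Dinur and Safra~\cite{DS} on graphs. The factor
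$k-1-\eps$ of~\cite{DGKR} followed, and Khot and Regev~\cite{KR} showed that
the Unique Games Conjecture implies $k-\eps$.

Larger factors have recently been obtained with heavier tools. Karthik and
Minzer~\cite{KM} prove NP-hardness within $k-\eps$ for $k\ge4$ and within
$1+\sqrt2-\eps$ for $k=3$. They use the $2$-to-$1$ Games Theorem, a
multilayered PCP, and Friedgut's junta theorem. They also obtain $k-1-\eps$
with a reduction of quasi-linear size, by inserting another multilayered PCP
into the reduction of~\cite{DGKR}. Preprints of OpenAI give a proof of the
Unique Games Conjecture~\cite{OAI-UG} and, separately, a reduction from Label
Cover showing hardness $2-\eps$ for graphs~\cite{OAI-VC}, whose analysis uses
the Efron--Stein decomposition and gradients of Lipschitz functions. We do not
match these factors. Our aim is a simple proof of $k-1-\eps$, and we know of no
earlier proof for all $k\ge3$ that avoids both layers and Unique Games.

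\subsection*{Our result and techniques}

The Raz verifier has two sets of variables, $Y$ and $Z$, and projection
constraints from $Y$ to $Z$. The natural reduction gives each variable a block
of vertices, and forms hyperedges from $k-1$ vertices of a $Y$-block and one
vertex of a $Z$-block. Each side is then a vertex cover by itself, and one side
has at most half of the weight. If the intended cover takes about $1/k$ of every
block, the gap is at most about $k/2$. This is the `bipartiteness' obstacle
that the layers of~\cite{DGKR} were designed to remove.

Our observation is that the intended cover need not take the same share of both
sides. It must take more than $1/(k-1)$ of each $Y$-block, but \emph{any positive
share $\gamma$ of each $Z$-block will do}. So give the $Y$ side weight $1$ and
the $Z$ side a large weight $K$, and take $\gamma\ll1/K$. The intended cover
has weight about $1/(k-1)$. On the other hand, a cover of weight noticeably
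below $1$ misses a noticeable part of the $Y$ side and almost all of the $Z$
side. Many constraints therefore join two blocks that are both far from fully
covered. Producing such constraints is the purpose of the layers and of weak
density in~\cite{DGKR}; here it takes only Markov's inequality.

\subsection*{The Biased Long-Code}

Our blocks are Long-Codes~\cite{BGS} with the biased measure of~\cite{DS}. The
block of a variable $x$ consists of the assertions ``the value of $x$ lies in
$F$'', where the set $F$ contains each value independently with some
probability, called the bias. The intended cover consists of the false
assertions.

The two sides play different roles. In a $Y$-block we need $k-1$ sets with a
small intersection, and this forces a bias below $1-1/(k-1)$. In a $Z$-block we
need only that a random set misses a given small set with probability bounded
away from zero. This holds for every fixed bias $1-\gamma<1$. A small $\gamma$
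only requires a smaller soundness error from the Raz verifier.

The rule that says which assertions form a hyperedge is taken from~\cite{DGKR}.
So is the plan of decoding $Y$-blocks through small intersections and $Z$-blocks
through disjoint small sets. What we add is the unequal treatment of the two
sides, together with the product described next.

\subsection*{Location of the gap}

The hard instances of~\cite{DGKR} either have a cover of relative size
$1/(k-1)+\eps$ or have none below $1-\eps$. To get this stronger form, we
replace the weight $K$ by an exponent. A vertex will be the conjunction of one
assertion about $Y$ and $D$ independent assertions about $Z$. If
$\gamma\ll1/D$, the assertions about $Z$ barely enlarge the intended cover. If
$D$ is large, every set of vertices of noticeable size makes almost all possible
assertions about $Z$. This is the construction that we analyze. It is
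unweighted, and it gives the approximation factor and the location of the gap
together.

\subsection*{Organization}

Section~\ref{sec:families} proves the lemma on intersecting families, and
Section~\ref{sec:pcp} states the PCP. The reduction and its analysis are in
Section~\ref{sec:construction}.

\section{Intersecting Families}\label{sec:families}

\begin{definition}
For a finite set $R$ and $0<p<1$, let $\mu_p$ be the distribution of a random
subset of $R$ that contains each element independently with probability $p$.
The \emph{weight} $\mu_p(\cF)$ of a family $\cF\subseteq2^R$ is the probability
that this subset belongs to $\cF$. Families $\cF_1,\dots,\cF_s\subseteq2^R$ are
\emph{cross $t$-intersecting} if $|F_1\cap\dots\cap F_s|\ge t$ for all
$F_1\in\cF_1,\dots,F_s\in\cF_s$.
\end{definition}

We will apply the next lemma with all $s$ families equal. That case is due to
Frankl (see~\cite{Frankl}), and bounds of this type are usually proved by
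shifting and random walks; see~\cite{ST} for a recent treatment of several
families. Allowing the families to differ permits a direct induction on the
ground set, in the manner of Talagrand's proofs of concentration
inequalities~\cite{Talagrand}.

\begin{lemma}\label{lem:intersect}
Let $s\ge2$ and $0<p<1-1/s$. There is a constant $\lambda=\lambda(s,p)\in(0,1)$
such that, for every finite set $R$ and every integer $t$, all cross
$t$-intersecting families $\cF_1,\dots,\cF_s\subseteq2^R$ satisfy
\[
  \mu_p(\cF_1)\cdots\mu_p(\cF_s)\le\lambda^t .
\]
\end{lemma}

\begin{proof}
At $r=1$ the function $(p+(1-p)r)^s$ has value $1$ and derivative $s(1-p)>1$.
So we can choose $\lambda\in(0,1)$ with
\begin{equation}\label{eq:lambda}
  (p+(1-p)r)^s\le r\qquad\text{for all }r\in[\lambda,1].
\end{equation}

We use induction on $|R|$. The bound is trivial if $t\le0$. If $t\ge1$ and
$R=\emptyset$, one of the families is empty. Otherwise fix $x\in R$, and let
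$a_i$ and $b_i$ be the weights, over the ground set $R\setminus\{x\}$, of
\[
  \cA_i=\{F\setminus\{x\}:F\in\cF_i\}\qquad\text{and}\qquad
  \cB_i=\{F\in\cF_i:x\notin F\}.
\]
Then $\mu_p(\cF_i)\le pa_i+(1-p)b_i\le a_i$. We are done if $P=a_1\cdots a_s$
is at most $\lambda^t$, so assume that $P>\lambda^t$ and put
$r=\lambda^t/P<1$. The families $\cA_1,\dots,\cA_s$ are cross
$(t-1)$-intersecting, so $P\le\lambda^{t-1}$, that is, $r\ge\lambda$. If any
one $\cA_i$ is replaced by $\cB_i$, they become cross $t$-intersecting, since
deleting $x$ does not change an intersection that involves a member of $\cB_i$.
So $Pb_i/a_i\le\lambda^t$, that is, $b_i\le ra_i$. By~\eqref{eq:lambda},
\[
  \prod_{i=1}^s\mu_p(\cF_i)\le P\,(p+(1-p)r)^s\le Pr=\lambda^t. \qedhere
\]
\end{proof}

\section{The Two-Layer PCP}\label{sec:pcp}

An instance of the Raz verifier has disjoint sets of variables $Y$ and $Z$,
with finite ranges $R_Y$ and $R_Z$, and a nonempty list $\Psi$ of constraints.
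A constraint is a triple $(y,z,\pi)$ with $y\in Y$, $z\in Z$ and
$\pi:R_Y\to R_Z$. An assignment $A$ gives each variable a value in its range,
and it satisfies $(y,z,\pi)$ if $\pi(A(y))=A(z)$.

\begin{theorem}[PCP Theorem \cite{AS,ALMSS} and Parallel Repetition
\cite{Raz}]\label{thm:raz}
For every $\delta>0$ there are ranges $R_Y,R_Z$ for which it is NP-hard to
tell apart the following kinds of instances.
\begin{itemize}
\item \textbf{Yes:} Some assignment satisfies all of $\Psi$.
\item \textbf{No:} Every assignment satisfies at most a $\delta$ fraction of
$\Psi$.
\end{itemize}
\end{theorem}

\section{The Hypergraph Construction}\label{sec:construction}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $k\ge3$ and $\eps>0$, given an unweighted $k$-uniform hypergraph
$G=(V,E)$, it is NP-hard to tell apart the following cases.
\begin{itemize}
\item \textbf{Yes:} $G$ has a vertex cover of size at most
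$\bigl(\frac1{k-1}+2\eps\bigr)|V|$.
\item \textbf{No:} Every vertex cover of $G$ has size more than $(1-2\eps)|V|$.
\end{itemize}
In particular, \ekvc\ is NP-hard to approximate within any constant factor
below $k-1$.
\end{theorem}

We may assume that $\eps$ is rational and less than $1/4$. Put $s=k-1$ and
$p=1-1/s-\eps$, and let $\lambda=\lambda(s,p)$ be given by
Lemma~\ref{lem:intersect}. Choose positive integers $t$ and $D$ with
$\lambda^t<\eps^s$ and $(1-\eps/4)^D<2\eps$, and set
\[
  \gamma=\frac{\eps}{D},\qquad \delta=\frac{\eps\gamma^t}{4t^2}.
\]
These constants depend only on $k$ and $\eps$. Let $\Psi$ be an instance from
Theorem~\ref{thm:raz} for this $\delta$.

An \emph{assertion} is a pair $(x,F)$, where $x$ is a variable and $F$ is a
subset of its range. It is \emph{true} under an assignment $A$ if $A(x)\in F$.
The $k$ assertions $(y,F_1),\dots,(y,F_s),(z,H)$, not necessarily distinct,
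form a \emph{conflict} if some constraint $(y,z,\pi)\in\Psi$ has
\[
  \pi(F_1\cap\dots\cap F_s)\cap H=\emptyset .
\]

\medskip\noindent\textsc{Vertices.}
Fix an integer $N\ge k/\eps$ such that $pN$ and $\gamma N$ are integers, and
write $[N]=\{1,\dots,N\}$. Let $U=\Psi\times[N]^{R_Y}$ and
$W=\Psi\times[N]^{R_Z}$. Each element of these two sets makes one assertion:
\begin{align*}
  ((y,z,\pi),f)\in U&\quad\text{asserts}\quad
     \bigl(y,\{a\in R_Y:f(a)\le pN\}\bigr),\\
  ((y,z,\pi),g)\in W&\quad\text{asserts}\quad
     \bigl(z,\{b\in R_Z:g(b)\le(1-\gamma)N\}\bigr).
\end{align*}
Thus a uniform element of $U$ takes the $y$ of a random constraint and a set
drawn from $\mu_p$. A uniform element of $W$ takes the $z$ of a random
constraint and a set drawn from $\mu_{1-\gamma}$. The vertex set is
\[
  V=U\times W^D,
\]
and a vertex makes the assertions of all its $D+1$ coordinates.

\medskip\noindent\textsc{Hyperedges.}
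A set of $k$ distinct vertices is a hyperedge if the assertions made by its
members include a conflict.

\medskip
Since $|V|=O(|\Psi|^{D+1})$, the hypergraph $G$ can be built in polynomial
time.

\begin{lemma}[Completeness]\label{lem:complete}
If $\Psi$ is satisfiable, then $G$ has an independent set of size at least
$(1-1/s-2\eps)|V|$.
\end{lemma}

\begin{proof}
Let $A$ satisfy $\Psi$, and take the vertices all of whose assertions are true
under $A$. Their fraction is $p(1-\gamma)^D\ge p-\gamma D=1-1/s-2\eps$. They
form an independent set because true assertions never form a conflict: if
$A(y)\in F_1\cap\dots\cap F_s$ and $A(z)\in H$, then for each constraint
$(y,z,\pi)$ the value $\pi(A(y))=A(z)$ lies in
$\pi(F_1\cap\dots\cap F_s)\cap H$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $G$ has an independent set $\cI$ of size at least $2\eps|V|$, then some
assignment satisfies more than a $\delta$ fraction of $\Psi$.
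\end{lemma}

\begin{proof}
The assertions made by the vertices of $\cI$ include no conflict. Indeed, a
conflict would come from at most $k$ vertices, and since $|\cI|\ge2\eps N\ge k$,
these could be extended to a hyperedge inside $\cI$.

For each variable $x$, let $\cF_x$ be the family of all sets $F$ such that some
vertex of $\cI$ asserts $(x,F)$. Let $\alpha$ and $\beta$ be the averages of
$\mu_p(\cF_y)$ and of $\mu_{1-\gamma}(\cF_z)$ over all constraints
$(y,z,\pi)\in\Psi$. These are the fractions of $U$ and of $W$ whose assertion
is made by some vertex of $\cI$. Hence $2\eps\le|\cI|/|V|\le\alpha\beta^D$, and
by the choice of $D$,
\begin{equation}\label{eq:dense}
  \alpha\ge2\eps\qquad\text{and}\qquad\beta\ge1-\eps/4 .
\end{equation}
Call $y\in Y$ \emph{good} if $\mu_p(\cF_y)\ge\eps$, and call $z\in Z$
\emph{good} if $\mu_{1-\gamma}(\cF_z)\ge1/2$. In a random constraint, $y$ is
good with probability at least $\alpha-\eps\ge\eps$. By Markov's inequality,
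$z$ fails to be good with probability at most $2(1-\beta)\le\eps/2$. So at
least an $\eps/2$ fraction of the constraints have two good variables. We now
give each good variable $x$ a short list of values $L(x)$.

Let $y$ be good. Since $\mu_p(\cF_y)^s\ge\eps^s>\lambda^t$,
Lemma~\ref{lem:intersect} gives $F_1,\dots,F_s\in\cF_y$ whose intersection has
fewer than $t$ elements. Let $L(y)$ be this intersection.

Let $z$ be good. A \emph{blocker} of $z$ is a set of at most $t$ elements of
$R_Z$ that meets every member of $\cF_z$. Blockers are nonempty, because
$\cF_z$ is nonempty. Take a maximal collection of pairwise disjoint blockers,
say $m$ of them, and let $L(z)$ be their union. By maximality, $L(z)$ meets
every blocker. A set drawn from $\mu_{1-\gamma}$ misses each of the $m$ chosen
blockers with probability at least $\gamma^t$, independently. Therefore
\[
  \tfrac12\le\mu_{1-\gamma}(\cF_z)\le(1-\gamma^t)^m\le e^{-m\gamma^t},
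\]
which gives $m\le\gamma^{-t}$ and $|L(z)|\le t\gamma^{-t}$.

Consider a constraint $(y,z,\pi)$ with two good variables. As there is no
conflict, $\pi(L(y))$ meets every member of $\cF_z$. It is thus a blocker of
$z$, and so it meets $L(z)$. Now give every variable with a nonempty list an
independent uniform value from that list, and give the other variables
arbitrary values. The constraint is satisfied with probability at least
$1/(|L(y)|\,|L(z)|)\ge\gamma^t/t^2$. The expected fraction of satisfied
constraints is therefore at least $\eps\gamma^t/(2t^2)>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass from independent sets to their complements. By Lemmas~\ref{lem:complete}
and~\ref{lem:sound}, the Yes and No cases of Theorem~\ref{thm:raz} are mapped
to the Yes and No cases of the theorem. The ratio of the two thresholds,
$(1-2\eps)/(1/s+2\eps)$, tends to $s=k-1$ as $\eps\to0$.
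\end{proof}

\begin{remark}
The weighted construction from the introduction has only $O(|\Psi|)$ vertices,
and the same proof applies to it. Take $\gamma=\eps^2/4$, with $\delta$ and $N$
chosen accordingly. Use the vertex set $U\sqcup W$ and the same rule for
hyperedges, and spread weight $1$ evenly over $U$ and weight $4/\eps$ evenly
over $W$. Under a satisfying assignment, the false assertions form a cover of
weight $1/s+2\eps$. The complement of any cover of weight at most $1-2\eps$
makes no conflict and satisfies~\eqref{eq:dense}, which is all that the rest of
the soundness proof uses. Now by~\cite{BMV} (see also~\cite{KM}),
Theorem~\ref{thm:raz} holds by a reduction that maps 3SAT formulas of size $n$
to instances with $n(\log n)^{O_\delta(1)}$ constraints. So the quasi-linear
size reduction of~\cite{KM} for the factor $k-1-\eps$ can also be obtained
without layers.
\end{remark}

\end{document}
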